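# Automatic Convexity and the Kernel Problem for Diagonals

Claude

*Autonomous unpublished manuscript*

*The Schur–Horn theorem describes the diagonals of a self-adjoint matrix. For a positive compact operator the corresponding description is known except when the kernel has finite, nonzero dimension. This case, called the kernel problem, is also the one missing case in the description of the diagonals of compact self-adjoint operators. We solve it by linearizing the effect of deleting one basis vector.*

*In Part I we show that the diagonals are characterized by majorization together with the convergence of one explicit series. In Part II we deduce that they form a convex set. We also show that this set is never closed under countable convex combinations, and that the necessary condition of Loreaux and Weiss is never sufficient. In Part III we prove that the $C$-numerical range of a bounded operator is convex, without taking a closure, for every self-adjoint trace class $C$.*

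&nbsp;

Schur [S] and Horn [H] proved that the diagonals of a self-adjoint matrix, taken in all orthonormal bases, are exactly the vectors majorized by its eigenvalue list. In particular they form a convex set, although the unitary orbit from which they come is far from convex. In infinite dimensions the orbit need not be closed. Neumann [N] described the closure of the set of diagonals. Gohberg and Markus [GM] and Arveson and Kadison [AK] proved versions in which the dimension of the kernel is allowed to change.

For a fixed positive compact operator, Kaftal and Weiss [KW] found the diagonals when the kernel is zero. Loreaux and Weiss [LW] found them when the kernel is infinite dimensional. For the dimensions in between they gave a sufficient condition and a different necessary one. Bownik and Jasper [BJ-1] later determined the diagonals of an arbitrary compact self-adjoint operator up to this one case, the *kernel problem*. We recall the results of [KW] and [LW] after fixing notation.

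**NOTATION:** Hilbert spaces are complex, separable and infinite dimensional. A *diagonal* of an operator $T$ is a sequence $(\langle Tb_i,b_i\rangle)$, where $(b_i)$ is an orthonormal basis. The set of diagonals is $\mathcal D(T)$.

The letter $A$ always denotes a positive compact operator of infinite rank. Its nonzero eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenvectors $e_j$, and $z=\dim\ker A$.

Let $d$ be a nonnegative sequence tending to $0$. We write $\zeta(d)$ for the number of its zero entries and $S_n(d)$ for the sum of its $n$ largest entries, with $S_0(d)=0$. We write $d\prec\lambda$ if
$$S_n(d)\le S_n(\lambda)\ \text{ for all } n\qquad\text{and}\qquad \sum d_i=\sum\lambda_j ,$$
where both sums may be infinite. Every diagonal of $A$ satisfies $d\prec\lambda$, by Ky Fan's inequality and the invariance of the trace.

**[KW].** If $z=0$, then $d\in\mathcal D(A)$ if and only if $\zeta(d)=0$ and $d\prec\lambda$.

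**[LW].** Let $z<\infty$, $d\prec\lambda$ and $p=z-\zeta(d)\ge0$. For $d\in\mathcal D(A)$ it is sufficient that $S_{n+p}(d)\le S_n(\lambda)$ for all large $n$, and it is necessary that
$$S_{n+p}(d)\le S_n(\lambda)+o(\lambda_{n+1}).\tag{1}$$

So the problem is to find the exact error term. Our proof uses [KW] but not [LW].

Akemann and Weaver [AW] explain convexity theorems of this type by a uniform method. One rewrites a nonlinear map as a linear map $\Psi$ on a set $E$ and enlarges $E$ to a convex set $K$. One then finds that $\Psi(E)=\Psi(K)$, because $\Psi$ cannot be injective on a face whose dimension exceeds the rank of $\Psi$. This last principle goes back to Akemann and Anderson [AA, 1.7]. The method cannot be applied directly to the orbit of $A$, since the closure of the orbit does not remember $z$. We consider instead the choice of a single basis vector, where an equality of the same form appears.

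**Deletion Procedure.**

1. Delete a unit vector $b$ that is not orthogonal to $\ker A$. This lowers $z$ by one. The remaining nonzero eigenvalues are those of $A^{1/2}(1-X)A^{1/2}$, where $X$ belongs to the set $E$ of positive operators on $(\ker A)^\perp$ with rank at most one and trace less than one.

2. Let $K$ be the convex set obtained by dropping the rank condition, and let $\Psi(X)=(\langle Xe_j,e_j\rangle)$. Observe that $\Psi(E)=\Psi(K)$.

3. Estimate the new eigenvalues linearly in terms of $\Psi(X)$, and solve the resulting linear inequalities in $\Psi(K)$.

4. Repeat until the kernel is gone, and apply [KW].

In Part I we carry this out. Together with [BJ-1], the result completes the description of the diagonals of compact self-adjoint operators. We do not treat the analogous question for noncompact operators that arises in [BJ-2]. In Part II we determine how much of the convexity in Horn's theorem survives. In Part III we use the finite dimensional theorem reproved in [AW] to remove the closure from the known convexity theorems for the $C$-numerical range.

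## PART I: THE KERNEL THEOREM

Induction by deleting one vector is a classical way to prove Horn's theorem, and the identities for rank one perturbations used below are standard. The point is that estimates (b) and (d) fit together exactly. Estimate (d) will give a necessary condition, and estimate (b) will show that it is sufficient.

**Compression Theorem.** Assume $1\le z<\infty$. Let $b$ be a unit vector not orthogonal to $\ker A$, and put
$$x_j=|\langle b,e_j\rangle|^2,\qquad s=\sum_j x_j<1 .$$
Then the compression $A_b$ of $A$ to $b^\perp$ has infinite rank and a kernel of dimension $z-1$. Its nonzero eigenvalues $\mu_1\ge\mu_2\ge\cdots$ satisfy

(a) $(1-s)\lambda_j\le\mu_j\le\lambda_j$ for all $j$;

(b) $S_n(\mu)\ge S_n(\lambda)-\sum_{j\le n}\lambda_jx_j$ for all $n$;

(c) $\sum_j(\lambda_j-\mu_j)=\sum_j\lambda_jx_j=\langle Ab,b\rangle$;

(d) $\sum_j(1-\mu_j/\lambda_j)\le-\log(1-s)$.

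Moreover, every sequence $x_j\ge0$ with $\sum x_j<1$ comes from such a vector $b$.

*Proof.* Since $A$ is positive, $\ker A_b=\ker A\cap b^\perp$. This space has dimension $z-1$.

Let $R=(\ker A)^\perp$ and let $w$ be the projection of $b$ onto $R$, so that $\|w\|^2=s$. Put $Y=A^{1/2}(1-bb^*)$. The operators $Y^*Y$ and $YY^*$ have the same nonzero eigenvalues, with multiplicity. Hence the $\mu_j$ are the nonzero eigenvalues of
$$B=A^{1/2}(1-ww^*)A^{1/2},$$
which we regard as an operator on $R$. We have $(1-s)A\le B\le A$ on $R$. So $B$ is injective, and (a) follows from the min-max principle.

Let $B_n$ be the compression of $B$ to the span of $e_1,\dots,e_n$. Then
$$\operatorname{tr}B_n=\sum_{j\le n}\lambda_j(1-x_j),\qquad
\det B_n=\lambda_1\cdots\lambda_n\Big(1-\sum_{j\le n}x_j\Big).$$
By min-max, the $j$th largest eigenvalue of $B_n$ is at most $\mu_j$. The trace formula therefore gives (b). The determinant formula gives $\prod_{j\le n}(\mu_j/\lambda_j)\ge1-s$, and (d) follows because $1-r\le-\log r$ for $r>0$.

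The second equality in (c) is immediate. The terms $\lambda_j-\mu_j$ are nonnegative, and by (b) their sum is at most $\sum\lambda_jx_j$. For the reverse inequality, choose an orthonormal basis $(f_j)$ of $R$ with $Bf_j=\mu_jf_j$. By Ky Fan's inequality,
$$S_n(\lambda)\ge\sum_{j\le n}\langle Af_j,f_j\rangle
=S_n(\mu)+\sum_{j\le n}|\langle A^{1/2}w,f_j\rangle|^2 .$$
The last sum tends to $\|A^{1/2}w\|^2=\sum\lambda_jx_j$. This proves (c).

Finally, given $x_j\ge0$ with sum $s<1$, choose a unit vector $v\in\ker A$ and take
$$b=\sqrt{1-s}\,v+\sum_j\sqrt{x_j}\,e_j .$$
∎

**COMMENT.** The last assertion is the equality $\Psi(E)=\Psi(K)$ of step 2. Although $\Psi$ has infinite rank, the formula for $b$ is what the dimension count of [AW] produces when applied one coordinate at a time. Indeed, let $w\ne0$ lie in the span of $e_1,\dots,e_{n-1}$. The positive operators of a given trace supported on the span of $w$ and $e_n$ form a three dimensional face, and $\Psi$ maps this face onto a segment. So $ww^*+x_ne_ne_n^*$ can be replaced by a rank one operator with the same image.

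For an integer $p\ge0$, we say that $(d,\lambda)$ satisfies $(T_p)$ if there is a **summable** sequence $m_j\ge0$ such that
$$S_{n+p}(d)\le S_n(\lambda)+\sum_{j>n}\lambda_jm_j\qquad\text{for all } n\ge0 .\tag{$T_p$}$$
It is enough to have this inequality for all large $n$. The finitely many other cases can then be arranged by increasing a single $m_j$ with $j$ large.

**Kernel Theorem.** Assume $z<\infty$, and let $d$ be a nonnegative sequence tending to $0$. If $d\in\mathcal D(A)$, then $d\prec\lambda$ and $\zeta(d)\le z$. Suppose these two conditions hold, and put
$$p=z-\zeta(d),\qquad \gamma_n=\sup_{k\ge n}\ \max\{0,\ S_{k+p}(d)-S_k(\lambda)\}.$$
Then the following are equivalent.

(i) $d\in\mathcal D(A)$.

(ii) $(d,\lambda)$ satisfies $(T_p)$.

(iii) $\displaystyle\sum_{n\ge1}\gamma_n\Big(\frac1{\lambda_{n+1}}-\frac1{\lambda_n}\Big)<\infty$.

*Proof.* A unit vector $b$ has $\langle Ab,b\rangle=0$ exactly when $b\in\ker A$. Hence a diagonal has at most $z$ zeros. Also, $d$ is a diagonal of $A$ if and only if its nonzero entries form a diagonal of the operator with the same $\lambda_j$ and a kernel of dimension $p$. So we may assume that every $d_i>0$ and that $p=z$.

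**(i) implies (ii).** Let $(b_i)$ be an orthonormal basis giving the diagonal $d$. If $z\ge1$, some $b_i$ is not orthogonal to $\ker A$. Delete it and apply the Compression Theorem. The other basis vectors form a basis of $b_i^\perp$, so the step can be repeated.

After $z$ steps we have deleted a set $I$ of $z$ indices. The remaining sequence $d'$ is a diagonal of a positive operator with eigenvalues
$$\mu_j=\lambda_j(1-m_j),\qquad 0\le m_j<1 .$$
The sequence $(m_j)$ is summable. This follows from (d), applied at each step, and the inequality $1-\prod_k(1-a_k)\le\sum_k a_k$ for $a_k\in[0,1]$. Adding the identities (c) gives
$$\sum_{i\in I}d_i=\sum_j\lambda_jm_j .$$
The entries of $d$ are positive and tend to $0$. So for large $n$ the $n+z$ largest entries include those indexed by $I$. For such $n$,
$$S_{n+z}(d)=\sum_{i\in I}d_i+S_n(d')\le\sum_j\lambda_jm_j+S_n(\mu)
=S_n(\lambda)+\sum_{j>n}\lambda_jm_j .$$

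**(ii) implies (i).** We use induction on $z$. The case $z=0$ is [KW]. Let $z\ge1$, and let $(m_j)$ be as in $(T_z)$. Increasing the $m_j$ if necessary, we may assume they are all positive. Put
$$r_n=\sum_{j>n}\lambda_jm_j ,$$
a positive sequence decreasing to $0$. Choose $J$ with $\sum_{j>J}m_j<1$, and then an index $i$ with $d_i\le r_J$. Define
$$t_n=\min\{d_i,r_n\}\quad(n\ge0),\qquad x_j=\frac{t_{j-1}-t_j}{\lambda_j}\quad(j\ge1).$$
Then $x_j=0$ for $j\le J$, and $0\le x_j\le m_j$ for all $j$. Hence $s=\sum x_j<1$. Also
$$\sum_{j\le n}\lambda_jx_j=d_i-t_n .$$

The Compression Theorem provides a unit vector $b$ belonging to $(x_j)$, and $\langle Ab,b\rangle=d_i$. By (b), the eigenvalues of $A_b$ satisfy
$$S_n(\mu)\ge S_n(\lambda)-d_i+t_n=\min\{S_n(\lambda),\ S_n(\lambda)+r_n-d_i\}.\tag{2}$$

Let $d'$ be $d$ with its $i$th entry removed. We claim that $d'\prec\mu$. First,
$$S_n(d')\le S_n(d)\le S_n(\lambda).$$
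Second, since $z\ge1$,
$$S_n(d')+d_i\le S_{n+1}(d)\le S_{n+z}(d)\le S_n(\lambda)+r_n .$$
These two estimates and (2) give $S_n(d')\le S_n(\mu)$ for all $n$. By (c), the sums of $d'$ and $\mu$ both equal $\sum\lambda_j-d_i$, whether this is finite or infinite. This proves the claim.

Next we claim that $(d',\mu)$ satisfies $(T_{z-1})$. By (2) we have $S_n(\lambda)-d_i\le S_n(\mu)$. Using this and then (a),
$$S_{n+z-1}(d')\le S_{n+z}(d)-d_i\le S_n(\mu)+r_n
\le S_n(\mu)+\sum_{j>n}\mu_j\,\frac{m_j}{1-s},$$
as claimed.

The kernel of $A_b$ has dimension $z-1$. By induction, $b^\perp$ has an orthonormal basis in which $A_b$ has diagonal $d'$. Inserting $b$ in the $i$th place gives an orthonormal basis in which $A$ has diagonal $d$.

**(ii) is equivalent to (iii).** For any $m_j\ge0$ with $r_0=\sum\lambda_jm_j<\infty$, interchanging the order of summation gives
$$\frac{r_0}{\lambda_1}+\sum_{n\ge1}r_n\Big(\frac1{\lambda_{n+1}}-\frac1{\lambda_n}\Big)=\sum_jm_j .\tag{3}$$
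If (ii) holds, then $\gamma_n\le r_n$ because $(r_n)$ is nonnegative and nonincreasing. So (3) gives (iii).

Conversely, $d\prec\lambda$ implies $\gamma_n\le p\lambda_{n+1}$, so $\gamma_n$ decreases to $0$. Put $m_j=(\gamma_{j-1}-\gamma_j)/\lambda_j$. Then $r_n=\gamma_n$, so the inequalities in $(T_p)$ hold. If (iii) holds, then $(m_j)$ is summable by (3). ∎

**EXAMPLE.** Let $\lambda_n=1/n$. The sufficient condition of [LW] says that $\gamma_n$ is eventually zero, and the necessary condition says that $\gamma_n=o(1/n)$. The exact condition is $\sum\gamma_n<\infty$. For $\lambda_n=2^{-n}$ the exact condition is $\sum2^n\gamma_n<\infty$.

## PART II: APPLICATIONS TO SETS OF DIAGONALS

The set $\mathcal D(A)$ is a linear image of the unitary orbit of $A$. Its convexity was known when $z=0$ or $z=\infty$ (see [LW]). The Kernel Theorem supplies the remaining cases.

**THEOREM 1.** If $z<\infty$, then $\mathcal D(A)$ is convex. Thus the unitary orbit of $A$ and its convex hull have the same image under the diagonal map.

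*Proof.* Let $d,d'\in\mathcal D(A)$ and let $c=\theta d+(1-\theta)d'$ with $0<\theta<1$. Each $S_n$ is a supremum of linear functions, so $c\prec\lambda$.

Let $Z$ and $Z'$ be the zero sets of $d$ and $d'$. The zero set of $c$ is $Z\cap Z'$, so we must verify $(T_p)$ for $c$ with $p=z-|Z\cap Z'|$. Let $m$ and $m'$ be the summable sequences that the Kernel Theorem provides for $d$ and $d'$.

Let $F_n$ index the $n+p$ largest entries of $c$. For large $n$ it contains the finite sets $Z\setminus Z'$ and $Z'\setminus Z$, since $c$ is positive on them. Then $d$ has at most $n+p-|Z\setminus Z'|=n+z-|Z|$ nonzero entries in $F_n$. Therefore
$$\sum_{i\in F_n}d_i\le S_{n+z-|Z|}(d)\le S_n(\lambda)+\sum_{j>n}\lambda_jm_j .$$
The same holds for $d'$ and $m'$. Averaging the two inequalities gives $(T_p)$ for $c$ and all large $n$, with the sequence $\theta m+(1-\theta)m'$. ∎

In finite dimensions the diagonals are also exactly the images of the eigenvalue list under doubly stochastic matrices. This form of Horn's theorem fails for every operator covered by the kernel problem.

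**PROPOSITION 2.** Assume $1\le z<\infty$. There is a countable convex combination $d$ of permutations of the full eigenvalue list of $A$, zeros included, which satisfies $d\prec\lambda$, $\zeta(d)=z-1$ and (1), but is not a diagonal of $A$.

*Proof.* Choose $n_1<n_2<\cdots$ with $\lambda_{n_{k+1}+1}\le\frac12\lambda_{n_k+1}$. Then choose $1>t_0>t_1>\cdots$ tending to $0$ so slowly that $\sum_kt_{n_k}=\infty$. Put $c_0=1-t_0$ and $c_k=t_{k-1}-t_k$ for $k\ge1$. These numbers are positive with sum $1$, and $\sum_{k>n}c_k=t_n$. Let
$$\pi^k=(\lambda_1,\dots,\lambda_k,0,\lambda_{k+1},\dots),\qquad a=\sum_{k\ge0}c_k\pi^k .$$
Let $d$ consist of $z-1$ zeros followed by $a$. Every entry of $a$ is positive and $a\prec\lambda$. So $d\prec\lambda$ and $p=1$.

Let $F_n$ index the $n+1$ largest entries of $a$. The sum of $\pi^k$ over $F_n$ is at most $S_n(\lambda)$ if $k+1\in F_n$, and is always at most $S_n(\lambda)+\lambda_{n+1}$. Each index eventually belongs to $F_n$, so
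$$S_{n+1}(d)\le S_n(\lambda)+\lambda_{n+1}\sum_{k+1\notin F_n}c_k=S_n(\lambda)+o(\lambda_{n+1}).$$
This is (1).

On the other hand, the first $n+1$ entries of $a$ have sum $S_n(\lambda)+t_n\lambda_{n+1}$. If $d$ were a diagonal, $(T_1)$ would give $t_n\lambda_{n+1}\le\sum_{j>n}\lambda_jm_j$ with $m$ summable. Then
$$\sum_kt_{n_k}\le\sum_jm_j\sum_{k:\,n_k<j}\frac{\lambda_j}{\lambda_{n_k+1}}\le2\sum_jm_j<\infty ,$$
a contradiction. ∎

**EXAMPLE.** Positivity cannot be dropped from Theorem 1, even in the trace class. Let $\lambda_n=2^{-n}$ and $z=1$, and let $v$ be a unit vector in $\ker A$. Rotating $v$ and $e_1$ through $45$ degrees shows that
$$a=(\tfrac14,\tfrac14,\lambda_2,\lambda_3,\dots)$$
is a diagonal of $A$. The sequence $c=(a+\lambda)/2$ satisfies
$$S_{n+1}(c)=S_n(\lambda)+\tfrac12\lambda_{n+1}\qquad(n\ge1).$$
So $c$ violates $(T_1)$ and is not a diagonal of $A$.

Now adjoin orthonormal vectors $f_n$, and let $T$ extend $A$ by $Tf_n=-\lambda_nf_n$. Index diagonals by two copies of $\mathbb N$. Both $(a,-\lambda)$ and $(\lambda,-a)$ are diagonals of $T$.

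Suppose their average $(c,-c)$ were a diagonal. Let $P$ project onto the closed span of the basis vectors that give $c$. Then
$$\sum\lambda_n=\sum c_n=\operatorname{tr}(PT)=\sum\lambda_n\|Pe_n\|^2-\sum\lambda_n\|Pf_n\|^2 .$$
This forces $Pe_n=e_n$ and $Pf_n=0$ for all $n$. Hence $Pv=v$ or $Pv=0$. In the first case the restriction of $T$ to the range of $P$ is $A$. In the second case the restriction of $-T$ to the kernel of $P$ is unitarily equivalent to $A$. Either way $c\in\mathcal D(A)$, which is false. ∎

## PART III: AN APPLICATION TO THE $C$-NUMERICAL RANGE

**NOTATION:** Let $C$ be a self-adjoint trace class operator and $\mathcal U(C)$ its unitary orbit. For a bounded operator $B$ put $\Psi(X)=\operatorname{tr}(XB)$. The *$C$-numerical range* of $B$ is $W_C(B)=\Psi(\mathcal U(C))$.

For matrices this set is convex by a theorem of Westwick [W]. In [AW, Proposition 3] that theorem is derived from the fact that the convex hull of the orbit has no faces of dimension one or two. In infinite dimensions, Dirr and vom Ende [DE] proved that the closure of $W_C(B)$ is convex. Loreaux and Patnaik [LP] proved that the image of the trace norm closure of $\mathcal U(C)$ is convex.

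The last example shows that a linear image of the orbit itself can fail to be convex because of what happens on a face. With only two real functionals this cannot occur. The finite dimensional theorem handles the interior of the range. On a face only one functional is left, and connectedness is enough.

**THEOREM 3.** $W_C(B)$ is convex for every self-adjoint trace class $C$ and every bounded $B$.

*Proof.* Write $C=\sum c_ju_ju_j^*$, where $(u_j)$ is an orthonormal basis. Let $W_n$ be the set of values $\Psi(UCU^*)$, where the unitary $U$ fixes $u_j$ for all $j>n$. This is a translate of a $C$-numerical range of $n\times n$ matrices, so it is convex. The sets $W_n$ increase, and their union $W_\infty$ is a convex subset of $W_C(B)$.

Any finite orthonormal family can be approximated by one lying in the span of $u_1,\dots,u_n$, for some $n$. Since $\sum|c_j|<\infty$, the conjugates of $C$ just used are trace norm dense in $\mathcal U(C)$. So $W_C(B)\subset\overline{W_\infty}$.

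Let $X_0,X_1\in\mathcal U(C)$, and let $y$ lie strictly between $\Psi(X_0)$ and $\Psi(X_1)$. If $y$ is an interior point of $\overline{W_\infty}$, then $y\in W_\infty$ by convexity. Otherwise $y$ lies on a supporting line, and this line contains $\Psi(X_0)$ and $\Psi(X_1)$. After multiplying $B$ by a scalar of modulus one, we may assume that $X_0$ and $X_1$ both maximize $\operatorname{tr}(XG)$ on $\mathcal U(C)$, where $G=(B+B^*)/2$.

We claim that every maximizer $X$ commutes with $G$, and that for $s\ne0$ the eigenvalue list of $G$ on $\ker(X-s)$ does not depend on $X$. The first assertion follows by differentiating $\operatorname{tr}(e^{itL}Xe^{-itL}G)$ at $t=0$, for each bounded self-adjoint $L$.

For the second, let $u$ and $u'$ be unit eigenvectors of $X$ with eigenvalues $s>s'$. Interchanging them cannot increase $\operatorname{tr}(XG)$, so $\langle Gu,u\rangle\ge\langle Gu',u'\rangle$. The eigenspaces of $X$ reduce $G$ and span the whole space. Hence, for $t>0$, the spectrum of $G$ on the finite dimensional space
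$$V_t=\bigoplus_{s>t}\ker(X-s)$$
lies weakly above its spectrum on $V_t^\perp$. The eigenvalues of $G$ on $V_t$ are therefore the first $\dim V_t$ max-min values of $G$, and these do not depend on $X$. Varying $t$ proves the claim for $s>0$. For $s<0$, apply the same argument to $-X$ and $-G$.

Fix $t>0$. Let $M$ be the span of the spaces $\ker(X_k-s)$ with $k=0,1$ and $|s|>t$. It is finite dimensional and reduces $G$. By the claim, we can work in each eigenspace of $G|_M$ to find a unitary $U_t$ that carries $\ker(X_0-s)$ onto $\ker(X_1-s)$ whenever $|s|>t$. We let $U_t$ be the identity on $M^\perp$, so that it commutes with $G$. Then
$$\|U_tX_0U_t^*-X_1\|_1\le2\sum_{|c_j|\le t}|c_j| ,$$
which tends to $0$ with $t$.

Join $1$ to $U_t$ by a norm continuous path of unitaries $U$ commuting with $G$. Along this path $\Psi(UX_0U^*)$ stays on the supporting line. It starts at $\Psi(X_0)$ and, for small $t$, ends as near to $\Psi(X_1)$ as we please. So it passes through $y$, and $y\in W_C(B)$. ∎
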